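# A short proof of existence for the nonlocal Cahn–Hilliard–Navier–Stokes system with degenerate mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri, Grasselli and Rocca proved that the nonlocal Cahn–Hilliard–Navier–Stokes system with degenerate mobility and singular potential has global weak solutions in two and three dimensions. Their proof regularises the mobility and the potential and takes three successive limits. We prove the whole theorem, under weaker hypotheses, with a single Galerkin limit. The scheme is written in the entropy variable. It keeps the original mobility, potential and data, and its solutions satisfy $|\varphi|<1$ by construction.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $T,\nu>0$ and $Q=\Omega\times(0,T)$. We consider

$$
\begin{aligned}
&\varphi_t+u\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu),\qquad \mu=a\varphi-J*\varphi+F'(\varphi),\\
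&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,
\end{aligned}
$$

with no-flux and no-slip boundary conditions. Here $(J*f)(x)=\int_\Omega J(x-y)f(y)\,dy$ and $a=J*1$.

Put $H=L^2(\Omega)$ and $V=H^1(\Omega)$. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\Omega)^d$, and let $G_{\rm div}$ and $V_{\rm div}$ be its closures in $L^2$ and $H^1$. Then $V_{\rm div}=\{v\in H_0^1(\Omega)^d:\operatorname{div}v=0\}$ by [16, Ch. I, Thm. 1.6], and we give this space the norm $\|\nabla v\|$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ denotes the duality pairings that extend $(\cdot,\cdot)$.

We make three assumptions.

* **(J)** $J(\cdot-y)\in W^{1,1}(\Omega)$ for a.e. $y\in\Omega$, and
$$b:=\sup_{x\in\Omega}\int_\Omega\big(|J(x-y)|+|\nabla J(x-y)|\big)\,dy<\infty.$$
* **(m)** $m$ is Lipschitz on $[-1,1]$, positive on $(-1,1)$, and $m(\pm1)=0$.
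* **(F)** $F\in C^2(-1,1)$, and $mF''$ extends continuously to $[-1,1]$. There is $c_0>0$ such that $F''(s)+a(x)\ge c_0$ for all $s\in(-1,1)$ and a.e. $x\in\Omega$.

The *entropy* $M\ge0$ is defined on $(-1,1)$ by $M''=1/m$ and $M(0)=M'(0)=0$. We extend it to $\pm1$ by its limits, which may be $+\infty$.

For $\varphi\in V$ with $|\varphi|\le1$, set

$$
\begin{aligned}
q[\varphi]&=\big((mF'')(\varphi)+a\,m(\varphi)\big)\nabla\varphi+m(\varphi)\big(\varphi\nabla a-\nabla J*\varphi\big),\\
k[\varphi]&=(a\varphi-J*\varphi)\nabla\varphi .
\end{aligned}
$$

Formally $q[\varphi]=m(\varphi)\nabla\mu$, and $k[\varphi]$ equals $\mu\nabla\varphi$ up to a gradient.

**Theorem.** *Assume (J), (m) and (F). Let $u_0\in G_{\rm div}$ and $h\in L^2(0,T;V_{\rm div}')$. Let $\varphi_0:\Omega\to[-1,1]$ be measurable with $M(\varphi_0)\in L^1(\Omega)$. Then there is a pair $(u,\varphi)$ with the following properties.*

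**(a) Regularity.** *We have $|\varphi|\le1$, the map $u:[0,T]\to G_{\rm div}$ is weakly continuous, and for every $p\in[1,\infty)$*

$$
\begin{aligned}
&u\in L^\infty(0,T;G_{\rm div})\cap L^2(0,T;V_{\rm div}), && u_t\in L^{4/d}(0,T;V_{\rm div}'),\\
&\varphi\in C([0,T];L^p(\Omega))\cap L^2(0,T;V), && \varphi_t\in L^2(0,T;V').
\end{aligned}
$$

**(b) Equations.** *We have $u(0)=u_0$, $\varphi(0)=\varphi_0$, and $\int_\Omega\varphi(t)=\int_\Omega\varphi_0$ for all $t$. For a.e. $t$, all $\psi\in V$ and all $v\in V_{\rm div}$,*

$$\langle\varphi_t,\psi\rangle+(q[\varphi],\nabla\psi)=(\varphi u,\nabla\psi),\tag{1}$$

$$\langle u_t,v\rangle+\nu(\nabla u,\nabla v)+\int_\Omega(u\cdot\nabla)u\cdot v=\langle k[\varphi]+h,v\rangle.\tag{2}$$

**(c) Energy.** *For every $t\in[0,T]$,*

$$
\begin{aligned}
&\tfrac12\big(\|u(t)\|^2+\|\varphi(t)\|^2\big)+\int_0^t\Big(\nu\|\nabla u\|^2+(q[\varphi],\nabla\varphi)\Big)\\
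&\qquad\le\tfrac12\big(\|u_0\|^2+\|\varphi_0\|^2\big)+\int_0^t\langle k[\varphi]+h,u\rangle .
\end{aligned}\tag{3}
$$

*If $d=2$, equality holds, and hence so does the differentiated identity for a.e. $t$.*

This contains the main theorem of Frigeri, Grasselli and Rocca [10, Theorem 2]. Indeed, (J) is part of their (H2), (m) follows from their standing assumption on $m\in C^1([-1,1])$, and (F) is their (A1) together with (A4). When $q$ and $k$ are written out, (1)–(2) is the weak formulation of their Definition 2, and (3) is their energy identity ($d=2$) or inequality ($d=3$).

The hypotheses allow the diffusion coefficient $m(F''+a)$ to vanish at $\pm1$. This happens, for example, for $m=(1-s^2)^2$ and the logarithmic potential. A proof at full strength therefore cannot rely on uniform parabolicity.

## 2. Earlier proofs and what is new

**Earlier proofs.** Without the fluid, existence goes back to Giacomin and Lebowitz [13] and to Gajewski and Zacharias [12].

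For the coupled system, the proof in [10] follows the strategy of Elliott and Garcke [7]. It first solves the problem with nondegenerate mobility and regular potential. This takes a Galerkin limit and then a limit in the initial datum, with several steps taken from [5]. It then constructs approximations $m_\epsilon,F_\epsilon,M_\epsilon$ and proves coercivity and comparison inequalities for them. Finally it derives free-energy and entropy estimates, lets $\epsilon\to0$, and recovers $|\varphi|\le1$ by a separate argument.

The later treatments that I know also use regularisation:

* Frigeri, Gal, Grasselli and Sprekels [9] construct two-dimensional strong solutions by time discretisation together with an approximation of $m$ and $F$. They assume uniform parabolicity; see also the account in [11].
* Cavaterra, Frigeri and Grasselli [4] follow the route of [10] for the Hele-Shaw analogue, again assuming uniform parabolicity.
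* Frigeri [8] treats unmatched densities by approximating the singular potential.

I know of no earlier proof of the full theorem that is simpler than the original one.

**What is new.** We write $\varphi=(M')^{-1}(w)$, apply Galerkin's method to $w$, and replace $\varphi_t$ by $(\varphi+w/n)_t$ at level $n$. This has the following effects.

| | Proof in [10] | This proof |
|---|---|---|
| Limits | three | one |
| Auxiliary existence theorem for a PDE | needed | none |
| Approximation of $m$, $F$, $M$ | needed | none |
| Chemical potential and free energy | estimated | not used |
| Bound on the values of $\varphi$ | separate argument | holds by construction |
| Entropy estimate | for weak solutions of a PDE | for an ODE |

The proof does not use assumptions (A2) and (A3) of [10], the splitting $F=F_1+F_2$, the evenness of $J$, or the sign of $a$. It also removes the restriction $p\le6$ in [10, Theorem 2] for $d=3$. We do not address the other results of [10], on nondegenerate mobility, the free-energy inequality, regularity of $\mu$, uniqueness and attractors.

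**Credit for the ingredients.** The entropy $M$ and the formal estimate for it are those of [7, 10].

Obtaining bounds from the entropy variable is the *boundedness-by-entropy* idea of Burger, Di Francesco, Pietschmann and Schlake [3] and of Jüngel [15]. See [6] for an application to a local Cahn–Hilliard system and [2] for a regularised space-time Galerkin version. The implementation in [15] uses time discretisation, a higher-order regularisation, a fixed-point theorem and a discrete Aubin lemma, with a further approximation for data that touch the constraint. None of these is needed here.

Galerkin schemes for equations containing $\partial_t g(w)$ are classical [1], as is adding a small multiple of $w$ to $g(w)$. The compactness argument is Hopf's [14]. The contribution of this paper is to combine these devices into a short direct proof.

## 3. Standard tools

Besides the theorems of Peano, Arzelà–Ascoli and Rellich, we use two textbook facts.

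* **Ladyzhenskaya's inequality** [16, Ch. III, Lemmas 3.3 and 3.5]. For $v\in H^1_0(\Omega)^d$, we have $\|v\|_{L^4}^2\le C\|v\|^{2-d/2}\|\nabla v\|^{d/2}$.
* **The Lions–Magenes lemma** [16, Ch. III, Lemma 1.2]. Let $\mathcal W\subset\mathcal H\subset\mathcal W'$ be a Hilbert triple. If $z\in L^2(0,T;\mathcal W)$ and $z_t\in L^2(0,T;\mathcal W')$, then $z$ has a representative in $C([0,T];\mathcal H)$, and $\|z(t)\|_{\mathcal H}^2=\|z(0)\|_{\mathcal H}^2+2\int_0^t\langle z_t,z\rangle$.

For completeness we include Hopf's compactness argument.

**Lemma.** *Let $\mathcal W\subset\mathcal H$ be Hilbert spaces with compact embedding, and let $(e_j)$ be an orthonormal basis of $\mathcal H$. Let $(z_n)$ be bounded in $C([0,T];\mathcal H)\cap L^2(0,T;\mathcal W)$. Suppose that $(z_n(\cdot),e_j)_{\mathcal H}$ converges uniformly on $[0,T]$ for each $j$. Then there is a bounded, weakly continuous $z:[0,T]\to\mathcal H$ such that $z_n(t)\rightharpoonup z(t)$ for every $t$. Moreover, $z_n\to z$ strongly in $L^2(0,T;\mathcal H)$ and weakly in $L^2(0,T;\mathcal W)$.*

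*Proof.* A bounded sequence with convergent coefficients converges weakly, and this defines $z(t)$. The function $z$ is bounded and has continuous coefficients, so it is weakly continuous.

Let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. The unit ball of $\mathcal W$ is precompact in $\mathcal H$, so $\delta_N:=\|I-P_N\|_{\mathcal W\to\mathcal H}\to0$. We have

$$\|z_n-z_l\|_{L^2(0,T;\mathcal H)}\le\|P_N(z_n-z_l)\|_{L^2(0,T;\mathcal H)}+C\delta_N .$$

For fixed $N$, the first term on the right tends to $0$ as $n,l\to\infty$. Hence $(z_n)$ is Cauchy in $L^2(0,T;\mathcal H)$, and its limit must be $z$. Boundedness then gives the weak convergence in $L^2(0,T;\mathcal W)$. ∎

## 4. Proof of the theorem

Constants $C$ do not depend on $n$ or $t$.

By Fubini's theorem, $\nabla a=\nabla J*1$. So $a$, $\nabla a$, $J*\varphi$ and $\nabla J*\varphi$ are bounded by $b$ whenever $|\varphi|\le1$. The continuity of $m$ and $mF''$ on $[-1,1]$, and dominated convergence in the convolutions, give the following property.

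> **(S)** Each of $q[\varphi]$ and $k[\varphi]$ has the form $\alpha[\varphi]\nabla\varphi+\beta[\varphi]$ with $|\alpha[\varphi]|+|\beta[\varphi]|\le C$. If $|\varphi_n|\le1$ and $\varphi_n\to\varphi$ a.e., then $\alpha[\varphi_n]\to\alpha[\varphi]$ and $\beta[\varphi_n]\to\beta[\varphi]$ a.e.

Recall also that $\int_\Omega(u\cdot\nabla)u\cdot v=-(u\otimes u,\nabla v)$ for $u,v\in V_{\rm div}$, and that this vanishes when $v=u$.

### Step 1. The entropy variable

By (m) we have $m(s)\le C(1-|s|)$. Hence $M'(s)=\int_0^s d\sigma/m(\sigma)$ is an increasing $C^1$ diffeomorphism of $(-1,1)$ onto $\mathbb R$. Its inverse $g$ satisfies

$$|g|<1,\qquad g(0)=0,\qquad g'=m\circ g>0 .$$

Put $\Gamma(r)=\int_0^r g\ge0$.

Let $w\in C^1(\overline\Omega)$ and $\varphi=g(w)$. Then $M'(\varphi)=w$ and $m(\varphi)\nabla w=\nabla\varphi$. By (F) and Young's inequality,

$$
\begin{aligned}
q[\varphi]\cdot\nabla w&=(F''(\varphi)+a)|\nabla\varphi|^2+(\varphi\nabla a-\nabla J*\varphi)\cdot\nabla\varphi\\
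&\ge c_0|\nabla\varphi|^2-2b|\nabla\varphi|\ \ge\ \frac{c_0}{2}|\nabla\varphi|^2-\frac{2b^2}{c_0}.
\end{aligned}\tag{4}
$$

Moreover,

$$(\varphi v,\nabla w)=(v,\nabla\Gamma(w))=0\qquad\text{for all }v\in\mathcal V.\tag{5}$$

### Step 2. The scheme

Choose an orthonormal basis $(\psi_j)\subset C^\infty(\overline\Omega)$ of $H$ whose span is dense in $V$. Choose an orthonormal basis $(v_j)\subset\mathcal V$ of $G_{\rm div}$ whose span is dense in $V_{\rm div}$. Both are obtained by applying the Gram–Schmidt process to countable dense sets of smooth functions. Let $X_n=\operatorname{span}(\psi_1,\dots,\psi_n)$ and $Y_n=\operatorname{span}(v_1,\dots,v_n)$.

We seek $w_n(t)\in X_n$ and $u_n(t)\in Y_n$. Writing

$$\varphi_n=g(w_n),\qquad q_n=q[\varphi_n],\qquad k_n=k[\varphi_n],$$

we require, for all $\psi\in X_n$ and $v\in Y_n$,

$$\big(\varphi_n(t)+\tfrac1n w_n(t),\psi\big)=(\varphi_0,\psi)+\int_0^t(\varphi_nu_n-q_n,\nabla\psi),\tag{6}$$

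$$(u_n(t),v)=(u_0,v)+\int_0^t\Big((u_n\otimes u_n-\nu\nabla u_n,\nabla v)+\langle k_n+h,v\rangle\Big).\tag{7}$$

Automatically $|\varphi_n|<1$. The term $w_n/n$ is included because $M$ may be bounded, in which case the entropy alone does not control $w_n$.

*Initial values.* Let $u_n(0)$ be the $L^2$-orthogonal projection of $u_0$ onto $Y_n$. Let $w_n(0)$ minimise the coercive $C^1$ function

$$w\mapsto\int_\Omega\Big(\Gamma(w)+\frac{w^2}{2n}-\varphi_0w\Big)$$

on the finite-dimensional space $X_n$. The vanishing of its gradient is exactly (6) at $t=0$.

By convexity of $M$,

$$M(\varphi_0)\ge M(\varphi_n(0))+w_n(0)\big(\varphi_0-\varphi_n(0)\big).$$

Integrate over $\Omega$ and use (6) at $t=0$ with $\psi=w_n(0)$. This gives

$$\int_\Omega M(\varphi_n(0))+\frac1n\|w_n(0)\|^2\le\int_\Omega M(\varphi_0).\tag{8}$$

*Local solvability.* In the differentiated form of (6), the time derivatives of the coordinates of $w_n$ are multiplied by the symmetric matrix

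$$\Big(\int_\Omega\big(g'(w_n)+\tfrac1n\big)\psi_i\psi_j\Big)_{i,j\le n}\ \ge\ \tfrac1n I .$$

This matrix is invertible and depends continuously on $w_n$. Hence the coordinates $y$ of $(w_n,u_n)$ must solve a system $y'=f(y)+r(t)$. Here $f$ is continuous by (S), and $r\in L^2(0,T;\mathbb R^{2n})$ comes from $h$. Peano's theorem, applied to $y-\int_0^t r$, gives an absolutely continuous local solution. It can be continued as long as it stays bounded.

### Step 3. Estimates

Differentiate (6) and take $\psi=w_n(t)$. Since $w_n\,\partial_t\varphi_n=\partial_tM(\varphi_n)$, identity (5) gives

$$\frac{d}{dt}\Big(\int_\Omega M(\varphi_n)+\frac1{2n}\|w_n\|^2\Big)+(q_n,\nabla w_n)=0 .$$

By (4) and (8),

$$\int_\Omega M(\varphi_n(t))+\frac{\|w_n(t)\|^2}{2n}+\frac{c_0}{2}\int_0^t\|\nabla\varphi_n\|^2\le\int_\Omega M(\varphi_0)+\frac{2b^2|\Omega|T}{c_0}.\tag{9}$$

Together with $M\ge0$ and (S), this yields

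$$\big\|\tfrac1n w_n(t)\big\|\le\frac{C}{\sqrt n},\qquad \int_0^t\Big(\|\nabla\varphi_n\|^2+\|q_n\|^2+\|k_n\|^2\Big)\le C.\tag{10}$$

Next differentiate (7), take $v=u_n(t)$, and integrate. Since $\|u_n(0)\|\le\|u_0\|$,

$$\tfrac12\|u_n(t)\|^2+\nu\int_0^t\|\nabla u_n\|^2\le\tfrac12\|u_0\|^2+\int_0^t\langle k_n+h,u_n\rangle.\tag{11}$$

Young's inequality and (10) give

$$\|u_n(t)\|^2+\nu\int_0^t\|\nabla u_n\|^2\le\|u_0\|^2+\frac1\nu\int_0^t\|k_n+h\|_{V_{\rm div}'}^2\le C.\tag{12}$$

For fixed $n$, the bounds (10) and (12) keep $y$ bounded. So the solution exists on all of $[0,T]$.

### Step 4. The limit

Fix $j$ and let $n\ge j$. By (10) and (12), the functions $(\varphi_n+w_n/n,\psi_j)$ and $(u_n,v_j)$ are uniformly bounded on $[0,T]$. Their derivatives, given by (6) and (7), are bounded in $L^2(0,T)$. For the quadratic term, use

$$|(u_n\otimes u_n,\nabla v_j)|\le\|\nabla v_j\|_{L^\infty}\|u_n\|^2 .$$

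By Arzelà–Ascoli and a diagonal argument, along a subsequence these functions converge uniformly for every $j$. By the first bound in (10), so does $(\varphi_n,\psi_j)$.

Apply the Lemma to $\varphi_n$ with $V\subset H$, and to $u_n$ with $V_{\rm div}\subset G_{\rm div}$. We obtain bounded, weakly continuous functions $\varphi:[0,T]\to H$ and $u:[0,T]\to G_{\rm div}$ such that $(\varphi_n,u_n)\to(\varphi,u)$

* weakly in $H\times G_{\rm div}$ at every time;
* weakly in $L^2(0,T;V\times V_{\rm div})$;
* strongly in $L^2(Q)$ and, along a further subsequence, a.e. in $Q$.

In particular $|\varphi(t)|\le1$ for every $t$. Also $\varphi_nu_n\to\varphi u$ and $u_n\otimes u_n\to u\otimes u$ in $L^1(Q)$.

By (S) and dominated convergence, $\beta[\varphi_n]\to\beta[\varphi]$ and $\alpha[\varphi_n]\zeta\to\alpha[\varphi]\zeta$ in $L^2(Q)$ for every $\zeta\in L^2(Q)^d$. Since $\nabla\varphi_n\rightharpoonup\nabla\varphi$, it follows that

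$$q_n\rightharpoonup q[\varphi],\qquad k_n\rightharpoonup k[\varphi]\qquad\text{in }L^2(Q)^d.\tag{13}$$

We can now let $n\to\infty$ in (6) and (7) with $\psi=\psi_j$ and $v=v_j$. For every $t\in[0,T]$ we get

$$(\varphi(t),\psi)=(\varphi_0,\psi)+\int_0^t(\varphi u-q[\varphi],\nabla\psi),\tag{14}$$

$$(u(t),v)=(u_0,v)+\int_0^t\Big((u\otimes u-\nu\nabla u,\nabla v)+\langle k[\varphi]+h,v\rangle\Big).\tag{15}$$

Here $\varphi u-q[\varphi]\in L^2(Q)^d$. By Ladyzhenskaya's inequality and the bound on $\|u(t)\|$,

$$\|u\otimes u\|=\|u\|_{L^4}^2\le C\|\nabla u\|^{d/2}\in L^{4/d}(0,T).$$

So the integrands in (14) and (15) define elements of $L^2(0,T;V')$ and $L^{4/d}(0,T;V_{\rm div}')$, respectively. By density, (14) and (15) hold for all $\psi\in V$ and $v\in V_{\rm div}$.

This proves the stated regularity of $\varphi_t$ and $u_t$, equations (1) and (2), and the initial conditions. Taking $\psi=1$ in (14) gives conservation of mass.

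### Step 5. Continuity and energy

Since $\varphi$ is weakly continuous, it coincides with the continuous representative given by the Lions–Magenes lemma. Thus $\varphi\in C([0,T];H)$. For $2\le p<\infty$, the bound $|\varphi|\le1$ gives

$$\|\varphi(t)-\varphi(s)\|_{L^p}^p\le2^{p-2}\|\varphi(t)-\varphi(s)\|^2 .$$

Hence $\varphi\in C([0,T];L^p(\Omega))$ for all finite $p$. This completes (a) and (b).

Take $\psi=\varphi(t)$ in (1). Since $(\varphi u,\nabla\varphi)=\frac12(u,\nabla(\varphi^2))=0$, the Lions–Magenes lemma gives

$$\tfrac12\|\varphi(t)\|^2+\int_0^t(q[\varphi],\nabla\varphi)=\tfrac12\|\varphi_0\|^2.\tag{16}$$

Now let $n\to\infty$ in (11). The right-hand side converges, by (13) and because $u_n\to u$ strongly in $L^2(Q)^d$ and weakly in $L^2(0,T;V_{\rm div})$. The left-hand side is weakly lower semicontinuous. So, for every $t$,

$$\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0\|^2+\int_0^t\langle k[\varphi]+h,u\rangle.\tag{17}$$

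If $d=2$, then $u_t\in L^2(0,T;V_{\rm div}')$. In that case the Lions–Magenes lemma and (2) with $v=u(t)$ give equality in (17). Adding (16) and (17) proves (c). ∎

## 5. A by-product

*Suppose in addition that $m(s)(F''(s)+a(x))\ge c(1-s^2)$ for some $c>0$. Then the theorem holds for every measurable $\varphi_0:\Omega\to[-1,1]$, with no entropy condition.*

To see this, run the proof with $g=\tanh$ and with $M$ replaced by the bounded convex function $\int_0^s\operatorname{artanh}$. The relation $g'=m\circ g$ was needed only for (4). Now $\nabla w=\nabla\varphi/(1-\varphi^2)$ and $m(s)\le C(1-s^2)$, so

$$q[\varphi]\cdot\nabla w\ge c|\nabla\varphi|^2-C|\nabla\varphi| .$$

This gives the lower bound in (4) with different constants, and the rest of the proof is unchanged.

For example, take $m=(1-s^2)^2$ and a logarithmic potential satisfying (F). Then initial data containing pure phases are admissible, although for this mobility the condition $M(\varphi_0)\in L^1(\Omega)$ excludes them.
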